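\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Anharmonic oscillators in the complex plane]
{A short proof of the eigenvalue asymptotics for anharmonic oscillators in the complex plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m\geq 3$ and $1\leq \ell\leq m-1$, and let $P$ be a complex polynomial of degree less than $m$. For the equation $-u''+[(-1)^\ell(iz)^m-P(iz)]u=\lambda u$, with decay required along the rays $\arg z=-\frac\pi2\pm\frac{(\ell+1)\pi}{m+2}$, Shin expanded the index $n$ in fractional powers of the eigenvalue $\lambda_n$. We give a short proof of this expansion that treats all $m$ and $\ell$ at once. One quadratic identity among Wronskians carries a half-line estimate to every direction of the $\lambda$-plane, and the argument principle then locates and numbers the eigenvalues. The proof also shows that the numbering always starts at $n=0$.
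\end{abstract}

\maketitle

\begin{center}
{\it 2020 Mathematics Subject Classification: 34L20, 34L40, 34M40, 81Q12}\\
{\it Key words: Polynomial potentials, eigenvalue asymptotics, Wronskians}
\end{center}

\section{Introduction}\label{sec_intro}

In this paper, we give a short proof of Shin's asymptotic formula \cite[Theorem 1.1]{Shin} for the eigenvalues of Schr\"odinger equations with complex polynomial potentials (see Theorem \ref{main}). We obtain the same coefficients and the same remainder, and we determine the starting index that his statement leaves unspecified.

Fix integers $m\geq3$ and $1\leq\ell\leq m-1$ and a vector $a=(a_1,\dots,a_m)\in\C^m$, and put $P(z)=a_1z^{m-1}+\dots+a_m$. A number $\lambda\in\C$ is an {\it eigenvalue} of $H_\ell$ if the equation
\begin{equation}\label{problem}
(H_\ell u)(z):=-u''(z)+\left[(-1)^\ell(iz)^m-P(iz)\right]u(z)=\lambda u(z)
\end{equation}
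has a nonzero solution such that
\begin{equation}\label{bc}
u(z)\to0\quad\text{as $z\to\infty$ on both rays}\quad \arg z=-\frac\pi2\pm\frac{(\ell+1)\pi}{m+2}.
\end{equation}
The eigenvalues are the zeros of an entire function, the spectral determinant, which we recall in Section \ref{sec_sol}. We list them as $\lambda_0,\lambda_1,\dots$ by nondecreasing modulus, repeating each according to its order as a zero. Powers are principal, and $\rho:=\frac12+\frac1m$.

\begin{theorem}\label{main}
The problem $H_\ell$ has infinitely many eigenvalues, and
\begin{equation}\label{expansion}
n+\frac12=\sum_{j=0}^{m+1}c_{\ell,j}(a)\lambda_n^{\frac12+\frac{1-j}{m}}+\eta_\ell(a)+O\left(|\lambda_n|^{-\rho}\right)\quad\text{as $n\to\infty$},
\end{equation}
with the coefficients given in \eqref{c_def} and \eqref{eta_def}. Moreover, $|\arg\lambda_n|\leq\frac{\pi}{m+2}$ and $|\lambda_n|<|\lambda_{n+1}|$ for all large $n$.
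\end{theorem}

In \cite{Shin} the list starts at some index $N_0(m,\ell)$ that is independent of $a$. Theorem \ref{main} is that result with $N_0=0$. The reality theorem \cite[Theorem 1.2]{Shin} follows by the argument given there.

\begin{corollary}
In the $\mathcal{PT}$-symmetric case $a\in\R^m$, we have $\lambda_n>0$ for all large $n$.
\end{corollary}
\begin{proof}
The map $u(z)\mapsto\overline{u(-\overline z)}$ shows that $\overline{\lambda_n}$ is an eigenvalue. For large $n$ only one eigenvalue has modulus $|\lambda_n|$, so $\lambda_n$ is real, and the bound on its argument makes it positive.
\end{proof}

The leading term of \eqref{expansion} is due to Sibuya \cite{Sibuya} for $\ell=1$ and to Fedoryuk \cite{Fedoryuk} for $\ell=\lfloor\frac m2\rfloor$. Helffer and Robert \cite{HR} obtained expansions to all orders in the self-adjoint case. Shin treated $\ell=1$ in \cite{Shin1} and every $\ell$ in \cite{Shin}, building on \cite{Shin2}. The proof in \cite{Shin} starts from the known asymptotics of the determinant for $\ell=1$ and proceeds by induction on $\ell$. It needs separate formulas at $\ell=\lfloor\frac m2\rfloor$, computes the coefficients in six cases, and reaches $\ell>\frac m2$ by a reflection. It then locates the zeros by a univalence theorem and Rouch\'e's theorem, and controls $N_0$ by deforming $a$. Recently Ramond \cite{Ramond} proved that $N_0=0$ for odd $m$. He counts the eigenvalues for $P=0$ exactly by means of a cross-ratio, and passes to general $P$ through Shin's theorem.

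Like Sibuya and Shin, we evaluate Wronskians of decaying solutions at the origin, and we use an algebraic identity where the leading terms cancel. Our identity is the Pl\"ucker relation for neighboring pairs of solutions, known as the $T$-system in the work of Dorey and Tateo \cite[\S4]{DT} and Suzuki \cite{Suzuki}. The simplification comes from applying it to all the Wronskians together, in an induction on the {\it opening of a sector} of the $\lambda$-plane. In a small sector, the Wronskian of the $p$-th and $q$-th solutions is asymptotically a function of $p$ times a function of $q$. The identity says that the adjacent $2\times2$ minors of the array of Wronskians are constant, so the product form spreads for as long as these constants are negligible. They stop being negligible exactly in the direction of the eigenvalues, where they supply the second term of the determinant. One winding number then finishes the proof.

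The only result on differential equations that we quote is Sibuya's existence theorem for decaying solutions. It is needed already to define the spectral determinant, and it concerns fixed $\lambda$. Every estimate for large $\lambda$ is proved below.

The plan is as follows. Section \ref{sec_not} defines the coefficients. In Section \ref{sec_sol}, we introduce the decaying solutions and estimate them at the origin. In Section \ref{sec_W}, we find the asymptotics of their Wronskians, and in Section \ref{sec_proof} we prove Theorem \ref{main}.

\section{Notations}\label{sec_not}

In this section, we recall the coefficients from \cite[\S2]{Shin} and put them in the form in which they will arise. Let
\[
\sigma=(-1)^{\ell+1},\qquad \gamma=\frac{2\pi}{m+2},\qquad \alpha_j=\frac{1-j}{m},\qquad \rho_j=\frac12+\alpha_j .
\]
Thus $\rho_0=\rho<1$, $\rho_{m+2}=-\rho$ and $\rho\gamma=\frac\pi m$. For $k\geq0$, define $b_{j,k}=b_{j,k}(a)$ by
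\begin{equation}\label{b_def}
\binom{1/2}{k}P(z)^k=\sum_{j=k}^{mk}b_{j,k}\,z^{mk-j}.
\end{equation}
In the rest of this section $0\leq j\leq m+1$, sums over $k$ run over $\frac jm\leq k\leq j$, and $B(x,y)=\Gamma(x)\Gamma(y)/\Gamma(x+y)$. We set $c_{\ell,j}(a)=0$ if $\rho_j=0$, and otherwise
\begin{equation}\label{c_def}
c_{\ell,j}(a)=\frac2\pi\sin(\ell\pi\alpha_j)\cos(\pi\alpha_j)\sum_k\sigma^kK_{m,j,k}\,b_{j,k},
\end{equation}
where $K_{m,j,k}=\frac1mB(k+\alpha_j,-\rho_j)$. This includes the values $K_{m,1,1}=-\frac2m$ and, by the reflection formula, $K_{m,0,0}=B(\frac12,1+\frac1m)/(2\cos\frac\pi m)$, which are listed separately in \cite{Shin}. In particular $c_{\ell,0}>0$. We also set $\eta_\ell(a)=0$ for odd $m$, and
\begin{equation}\label{eta_def}
\eta_\ell(a)=\frac2m\sin\left(\frac{\ell\pi}2\right)\sum_kb_{\frac m2+1,k}\quad\text{for even $m$}.
\end{equation}

The proof will produce the numbers
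\begin{equation}\label{kappa_def}
\kappa_j=\frac1m\sum_k\sigma^k\left(\tfrac12-k\right)B(k+\alpha_j,1-\rho_j)\,b_{j,k}.
\end{equation}
Note that $\kappa_0>0$.

\begin{lemma}\label{coeff}
The function $\cN(\tau):=\sum_{j=0}^{m+1}c_{\ell,j}(a)e^{\rho_j\tau}+\eta_\ell(a)$ satisfies
\[
\cN(\tau)=\frac1{\pi i}\int_{\tau-\pi i}^{\tau+\pi i}\ \sum_{j=0}^{m+1}\kappa_j\sin(\ell\pi\alpha_j)e^{\rho_jt}\,dt .
\]
\end{lemma}
\begin{proof}
If $\rho_j\neq0$, then $(\frac12-k)B(k+\alpha_j,1-\rho_j)=\rho_jB(k+\alpha_j,-\rho_j)$, and the integral of $e^{\rho_jt}$ is $2i\rho_j^{-1}\cos(\pi\alpha_j)e^{\rho_j\tau}$. So the $j$-th term is $c_{\ell,j}(a)e^{\rho_j\tau}$. If $\rho_j=0$, then $j=\frac m2+1$, $\alpha_j=-\frac12$ and $(\frac12-k)B(k-\frac12,1)=-1$. So the $j$-th term is $\frac2m\sin(\frac{\ell\pi}2)\sum_k\sigma^kb_{j,k}$. This is $\eta_\ell(a)$, because $\sigma=1$ whenever the sine is nonzero.
\end{proof}

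We write $[1]$ for any function of $t$ of the form $1+O(e^{-\rho\Re t})$. An asymptotic formula stated for an open interval of values of $\Im t$ is meant as $\Re t\to+\infty$, uniformly for $\Im t$ in compact subsets of that interval. The same conventions apply to the variable $\tau$.

\section{Properties of the solutions}\label{sec_sol}

In this section, we attach a decaying solution to each of $m+2$ rays and estimate it at the origin. We start from the following special case of \cite[Theorem 6.1]{Sibuya}.

\begin{theorem}[Sibuya]\label{sibuya}
Let $R$ be a polynomial of degree less than $m$, where $m\geq3$. The equation $y''=(x^m+R(x)+\mu)y$ has a solution $y(x,\mu)$, entire in $(x,\mu)$, such that for each fixed $\mu$,
\[
y(x,\mu)\sim x^{\beta}e^{-F(x)}\quad\text{and}\quad y'(x,\mu)\sim-x^{\beta+\frac m2}e^{-F(x)}
\]
as $x\to\infty$ in closed subsectors of $|\arg x|<\frac{3\gamma}2$. Here $\beta\in\C$, and $F$ is a polynomial in $x^{1/2}$ with leading term $\frac2{m+2}x^{\frac m2+1}$. Neither $\beta$ nor $F$ depends on $\mu$.
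\end{theorem}

The last assertion holds because $\beta$ and $F$ are formed from the terms of $(x^m+R(x)+\mu)^{1/2}$ of degree at least $-1$, while $\mu$ first enters in degree $-\frac m2$.

Let $s=\frac{\ell+1}2$ and $v(w)=u(-iw)$. Then \eqref{problem} reads
\begin{equation}\label{rotated}
v''(w)=\left(\sigma w^m+P(w)+\lambda\right)v(w),
\end{equation}
and \eqref{bc} asks for decay on the rays $\arg w=\pm s\gamma$. From now on the indices $p,q$ range over $s+\Z$, so that $e^{i(m+2)p\gamma}=\sigma$ for either parity of $\ell$. The substitution $w=e^{ip\gamma}x$ turns \eqref{rotated} into
\begin{equation}\label{ray}
y''=\left(x^m+P_p(x)+\mu\right)y,\qquad P_p(x)=e^{2ip\gamma}P(e^{ip\gamma}x),\quad \mu=e^{2ip\gamma}\lambda .
\end{equation}
Let $y_p$ be the solution of \eqref{ray} given by Theorem \ref{sibuya}, and put
\[
f_p(w,\lambda)=y_p(e^{-ip\gamma}w,e^{2ip\gamma}\lambda),\qquad \W_{p,q}(\lambda)=f_pf_q'-f_p'f_q .
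\]
Each $f_p$ solves \eqref{rotated}, and $f_{p+m+2}=f_p$. The Wronskians are independent of $w$ and entire in $\lambda$.

\begin{lemma}\label{adjacent}
The solutions of \eqref{rotated} that decay on the ray $\arg w=p\gamma$ are the multiples of $f_p$. The functions $\W_{p,p+1}$ and $\W_{p,p+m+1}$ are nonzero constants.
\end{lemma}
\begin{proof}
Let $w=e^{ip\gamma}x$ with $x\to+\infty$. Theorem \ref{sibuya} applies to $y_p$ at $x$ and to $y_{p+1}$ at $e^{-i\gamma}x$. Since $e^{-i\gamma(\frac m2+1)}=-1$, it gives $f_p\to0$ and $f_{p+1}\to\infty$, which proves the first claim. It also gives
\[
\W_{p,p+1}(\lambda)\sim2e^{-ip\gamma}x^{m/2}f_p(w,\lambda)f_{p+1}(w,\lambda).
\]
The right side is asymptotic to a nonvanishing function of $x$ that does not involve $\lambda$. Hence $\W_{p,p+1}(\lambda)=\W_{p,p+1}(0)\neq0$. Finally, $\W_{p,p+m+1}=-\W_{p-1,p}$.
\end{proof}

Thus the eigenvalues of $H_\ell$ are the zeros of the {\it spectral determinant}
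\[
D(\lambda):=\W_{-s,s}(\lambda).
\]
It is a constant multiple of the Stokes multiplier $\W_{-s,s}/\W_{s-1,s}$ used in \cite{Shin}.

The next lemma is known; see \cite[Theorem 19.1]{Sibuya} and its refinements in \cite[\S3]{Shin}. We prove it with the standard Liouville--Green integral equation (compare \cite[Ch.~6]{Olver}). We will never need the value of its multiplicative constant, so it is enough to expand a logarithmic derivative, and this is a convergent integral.

\begin{lemma}\label{origin}
For each $p$ there is an entire function $E_p$ without zeros such that
\begin{equation}\label{E_def}
\frac{E_p'(t)}{E_p(t)}=\sum_{j=0}^{m+1}\kappa_je^{2\pi ip\alpha_j}e^{\rho_jt}
\end{equation}
and, for $|\Im t+2p\gamma|<\pi$,
\[
f_p(0,e^t)=[1]\,e^{-t/4}E_p(t),\qquad f_p'(0,e^t)=-[1]\,e^{t/4}E_p(t).
\]
\end{lemma}
\begin{proof}
Let $\mu=e^{t+2ip\gamma}$ be large, with $|\Im t+2p\gamma|\leq\pi-\delta$ for a fixed $\delta>0$. For $x\geq0$ put $Q=x^m+P_p(x)+\mu$ and $X=x+|\mu|^{1/m}$. Then $|\arg(x^m+\mu)|\leq\pi-\delta$, the modulus $|x^m+\mu|$ is comparable to $X^m$, and
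\begin{equation}\label{small}
P_p(x)/(x^m+\mu)=O(X^{-1}).
\end{equation}
So $Q$ avoids $(-\infty,0]$, and we can define $g=Q^{-1/4}$ and $\xi(x)=\int_0^xQ^{1/2}$. The function $\Re\xi$ is increasing. Also $gg'=O(X^{-\frac m2-1})$ and $gg''=O(X^{-\frac m2-2})$, so that $g(0)g'(0)$ and $\int_0^\infty|gg''|$ are $O(|\mu|^{-\rho})$.

The function $Y=ge^{-\xi}h$ solves \eqref{ray} exactly when $(g^2e^{-2\xi}h')'=-gg''e^{-2\xi}h$. By the contraction principle, the equation
\[
h(x)=1-\frac12\int_x^\infty\left(1-e^{2\xi(x)-2\xi(\zeta)}\right)(gg''h)(\zeta)\,d\zeta
\]
has a bounded continuous solution on $[0,\infty)$, with $h=1+O(|\mu|^{-\rho})$ and $h(+\infty)=1$. Differentiation gives
\[
g(x)^2h'(x)=\int_x^\infty e^{2\xi(x)-2\xi(\zeta)}(gg''h)(\zeta)\,d\zeta=O(|\mu|^{-\rho}).
\]
Hence $Y$ is a decaying solution of \eqref{ray}, and $y_p=C(\mu)Y$ for some $C(\mu)\neq0$. We have $Q(0)=\mu+O(1)$ and $Y'=-g^{-1}e^{-\xi}(h-gg'h-g^2h')$. Therefore $Y(0)=[1]\mu^{-1/4}$ and $Y'(0)=-[1]\mu^{1/4}$, that is,
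\begin{equation}\label{data}
\begin{aligned}
f_p(0,e^t)&=[1]\,e^{-t/4}e^{-ip\gamma/2}C(\mu),\\
f_p'(0,e^t)&=-[1]\,e^{t/4}e^{-ip\gamma/2}C(\mu).
\end{aligned}
\end{equation}

Next we compute $C$. Fix a large $\mu_0>0$. By Theorem \ref{sibuya}, $y_p(x,\mu)/y_p(x,\mu_0)\to1$ as $x\to+\infty$, and so
\[
C(\mu)=C(\mu_0)\exp\int_0^\infty\left(Q(x,\mu)^{1/2}-Q(x,\mu_0)^{1/2}\right)dx .
\]
The integrand is $O(x^{-m/2})$, locally uniformly in $\mu$. Hence $C$ is analytic and $\frac d{dt}\log C=\frac\mu2\int_0^\infty Q^{-1/2}dx$. By \eqref{small} and the binomial theorem,
\[
\frac12Q^{-1/2}=\sum_{k=0}^{m+1}\left(\tfrac12-k\right)\binom{1/2}{k}\frac{P_p(x)^k}{(x^m+\mu)^{k+\frac12}}+O\left(X^{-\frac{3m}2-2}\right).
\]
The error term contributes $O(|\mu|^{-\rho})$ to $\frac d{dt}\log C$. For the other terms we use \eqref{b_def} and Euler's beta integral:
\begin{gather*}
\binom{1/2}{k}P_p(x)^k=\sigma^k\sum_{j=k}^{mk}b_{j,k}\,e^{-ijp\gamma}x^{mk-j},\\
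\mu\int_0^\infty\frac{x^{mk-j}\,dx}{(x^m+\mu)^{k+\frac12}}=\frac1mB(k+\alpha_j,1-\rho_j)\,\mu^{\rho_j}.
\end{gather*}
The terms with $j\geq m+2$ are $O(|\mu|^{-\rho})$. Also $e^{-ijp\gamma}\mu^{\rho_j}=e^{2\pi ip\alpha_j}e^{\rho_jt}$, because $2\rho_j-j=(m+2)\alpha_j$. So if $L$ is a primitive of the right side of \eqref{E_def}, then
\[
\frac d{dt}(\log C-L)=O(e^{-\rho\Re t}).
\]
Integrating in the half-strip, we get $C=[1]C_pe^{L}$ with a constant $C_p\neq0$. The half-strips are nested, so $C_p$ does not depend on $\delta$. By \eqref{data}, the function $E_p=e^{-ip\gamma/2}C_pe^{L}$ has the required properties.
\end{proof}

\section{Asymptotics of $\W_{p,q}(\lambda)$}\label{sec_W}

In this section, we estimate the Wronskians in all directions of the $\lambda$-plane. We write $\lambda=-e^t$ and define
\[
M_{p,q}(t)=2iE_p(t+\pi i)E_q(t-\pi i),\qquad \varphi=\varphi_{p,q}=\Im t+(p+q)\gamma .
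\]
From \eqref{E_def} and $e^{\pm\pi i\rho_j}=\pm ie^{\pm\pi i\alpha_j}$ we obtain
\begin{equation}\label{logM}
\frac{M_{p,q}'(t)}{M_{p,q}(t)}=2\sum_{j=0}^{m+1}\kappa_j\sin\big((q-p-1)\pi\alpha_j\big)\,e^{\pi i(p+q)\alpha_j}e^{\rho_jt}.
\end{equation}

\begin{theorem}\label{wronskian}
Let $2\leq q-p\leq m$ and $\varepsilon=\pm1$. Then
\begin{equation}\label{one}
\W_{p,q}(-e^t)=[1]M_{p,q}(t)
\end{equation}
for $|\varphi|<\pi$, and
\begin{equation}\label{two}
\W_{p,q}(-e^t)=[1]M_{p,q}(t)+[1]M_{p,q}(t+2\pi i\varepsilon)
\end{equation}
for $-\pi-\gamma<\varepsilon\varphi<0$.
\end{theorem}
\begin{proof}
Let $A(\theta)$ be the statement that \eqref{one} holds for $|\varphi_{p,q}|<\theta$, for every pair with $1\leq q-p\leq m+1$.

First, we prove $A(2\gamma)$. Apply Lemma \ref{origin} to $f_p$ at $t+\pi i$ and to $f_q$ at $t-\pi i$. This is allowed when $|\varphi\pm(\pi-(q-p)\gamma)|<\pi$ for both signs, that is, when
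\[
|\varphi|<\gamma\min\{q-p,\ m+2-(q-p)\}.
\]
Evaluating the Wronskian at $w=0$, we get
\[
\W_{p,q}(-e^t)=\left([1]e^{\pi i/2}-[1]e^{-\pi i/2}\right)E_p(t+\pi i)E_q(t-\pi i)=[1]M_{p,q}(t).
\]
This covers $|\varphi|<2\gamma$ unless $q-p$ is $1$ or $m+1$. For these two values $\W_{p,q}$ is constant by Lemma \ref{adjacent}, and $M_{p,q}$ is constant because every sine in \eqref{logM} vanishes. Their ratio tends to $1$ for $|\varphi|<\gamma$, so
\begin{equation}\label{edge}
\W_{p,q}\equiv M_{p,q}\quad\text{if } q-p\in\{1,m+1\}.
\end{equation}
This proves $A(2\gamma)$. Note that $2\gamma<\pi$.

Next, let $2\leq q-p\leq m$, and put $p'=p+\varepsilon$ and $q'=q+\varepsilon$. The Pl\"ucker relation for four vectors in $\C^2$ gives
\begin{equation}\label{plucker}
\W_{p,q}\W_{p',q'}=\W_{p,q'}\W_{p',q}+\W_{p,p'}\W_{q,q'}.
\end{equation}
The product form of $M_{p,q}$ gives
\begin{align}
M_{p,q'}(t)M_{p',q}(t)&=M_{p,q}(t)M_{p',q'}(t),\label{prod1}\\
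\W_{p,p'}\W_{q,q'}&=M_{p,q}(t+2\pi i\varepsilon)M_{p',q'}(t).\label{prod2}
\end{align}
Indeed, \eqref{prod1} is immediate. For $\varepsilon=1$, the left side of \eqref{prod2} equals $M_{p,p+1}(t+2\pi i)M_{q,q+1}(t)$ by \eqref{edge}, so both sides equal
\[
-4E_p(t+3\pi i)E_{p+1}(t+\pi i)E_q(t+\pi i)E_{q+1}(t-\pi i).
\]
Replacing $(p,q,t)$ by $(p-1,q-1,t-2\pi i)$ gives \eqref{prod2} for $\varepsilon=-1$.

Now suppose that $A(\theta)$ holds for some $\theta\in[2\gamma,\pi]$, and let $-\theta-\gamma<\varepsilon\varphi<0$. The angles
\[
\varphi_{p,q'}=\varphi_{p',q}=\varphi+\varepsilon\gamma\quad\text{and}\quad\varphi_{p',q'}=\varphi+2\varepsilon\gamma
\]
lie in $(-\theta,\theta)$, so \eqref{one} applies to these three pairs. Dividing \eqref{plucker} by $\W_{p',q'}=[1]M_{p',q'}$ and using \eqref{prod1} and \eqref{prod2}, we find that \eqref{two} holds for $-\theta-\gamma<\varepsilon\varphi<0$.

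It remains to compare the two terms of \eqref{two}. Integrating \eqref{logM}, we have for bounded $\varphi$
\[
\log|M_{p,q}(t)|=c\,e^{\rho\Re t}\big(\cos(\rho\varphi)+o(1)\big),\qquad c=\frac{2\kappa_0}\rho\sin\frac{(q-p-1)\pi}m>0 .
\]
Therefore
\[
\log\left|\frac{M_{p,q}(t+2\pi i\varepsilon)}{M_{p,q}(t)}\right|=-2c\,e^{\rho\Re t}\Big(\sin(\rho\pi)\sin\big(\rho(\pi+\varepsilon\varphi)\big)+o(1)\Big).
\]
For $-\pi<\varepsilon\varphi<0$ both sines are positive, and the second term of \eqref{two} is absorbed into the first. Using both signs $\varepsilon$, we see that $A(\theta)$ implies $A(\min\{\theta+\gamma,\pi\})$. After finitely many steps we reach $A(\pi)$. The previous paragraph with $\theta=\pi$ then gives \eqref{two} in the stated range.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

In this section, we count the zeros of $D$ in suitable disks and deduce \eqref{expansion}. Take $(p,q)=(-s,s)$, so that $q-p-1=\ell$ and $\varphi=\Im t$, and write $M_{-s,s}=e^\Phi$ with $\Phi$ entire. By \eqref{logM} and Lemma \ref{coeff},
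\begin{equation}\label{period}
\Phi(\tau+\pi i)-\Phi(\tau-\pi i)=2\pi i\,\cN(\tau).
\end{equation}
Hence \eqref{one}, and \eqref{two} with $\varepsilon=1$ and $t=\tau-\pi i$, give
\begin{align}
D(-e^t)&=[1]\,e^{\Phi(t)}&&\text{for }|\Im t|<\pi,\label{D1}\\
D(e^\tau)&=e^{\Phi(\tau\mp\pi i)}\left([1]+[1]\,e^{\pm2\pi i\cN(\tau)}\right)&&\text{for }|\Im\tau|<\gamma.\label{D2}
\end{align}
The two signs in \eqref{D2} come from factoring out one or the other term of \eqref{two}.

Let $S=\{\tau:\Re\tau\geq r_0,\ |\Im\tau|\leq\frac\gamma2\}$. At infinity in $S$ we have $\cN(\tau)\sim c_{\ell,0}e^{\rho\tau}$ and $\cN'(\tau)\sim\rho c_{\ell,0}e^{\rho\tau}$. Since $\frac{\rho\gamma}2\leq\frac\pi6$, we can take $r_0$ so large that $|\Im\cN'|<\Re\cN'$ in $S$, and that $\Im\cN$ is negative on the lower edge of $S$ and positive on the upper edge. Then, as $\tau$ moves upward in $S$, the function $\Im\cN$ increases, and it does so faster than $\Re\cN$ varies. So for each $r\geq r_0$ there is exactly one $\tau_r\in S$ with $\Re\tau_r=r$ and $\cN(\tau_r)\in\R$, and
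\begin{equation}\label{cone}
|\Re\cN(\tau)-\cN(\tau_r)|\leq|\Im\cN(\tau)|\quad\text{for $\tau\in S$ with $\Re\tau=r$}.
\end{equation}
The function $r\mapsto\cN(\tau_r)$ is continuous by the implicit function theorem, and it tends to $+\infty$.

\begin{lemma}\label{count}
Let $r_0$ be large enough. If $r\geq r_0$ and $\cN(\tau_r)$ is an integer $k$, then $D$ has no zeros on the circle $|\lambda|=e^r$ and exactly $k$ zeros inside it, counted with multiplicity.
\end{lemma}
\begin{proof}
As $t$ runs along the segment from $\tau_r-\pi i$ to $\tau_r+\pi i$, the point $-e^t$ runs once around the circle. We claim that $G(t)=D(-e^t)e^{-\Phi(t)}$ has positive real part on this segment.

Where $|\Im t|\leq\pi-\frac\gamma2$, the claim follows from \eqref{D1}. At the other points, $t=\tau\mp\pi i$ with $\tau\in S$ and $\pm\Im(\tau-\tau_r)\geq0$. Write $\pm(\cN(\tau)-k)=x+iy$. Then $y\geq0$, and $|x|\leq y$ by \eqref{cone}. By \eqref{D2},
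\[
\Re G(t)=1+e^{-2\pi y}\cos(2\pi x)+O(e^{-\rho r}).
\]
The cosine can be negative only if $y\geq|x|>\frac14$. Hence $\Re G\geq1-e^{-\pi/2}+O(e^{-\rho r})>0$, as claimed.

By \eqref{period}, $\Phi$ increases by $2\pi ik$ along the segment, and so $G$ takes the same value at both ends. Since $G$ stays in the right half-plane, its argument has no net change. The argument of $D=e^\Phi G$ therefore increases by $2\pi k$, and the argument principle proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{count}, the entire function $D$ is not identically zero and has infinitely many zeros. Thus $|\lambda_n|\to\infty$. Let $n$ be large. By \eqref{D1}, we have $\lambda_n=e^\tau$ for some $\tau\in S$, and in particular $|\arg\lambda_n|\leq\frac\pi{m+2}$. By \eqref{D2}, $e^{2\pi i\cN(\tau)}=-[1]$. So for some large integer $k$,
\begin{equation}\label{quant}
\cN(\tau)=k+\tfrac12+O\left(|\lambda_n|^{-\rho}\right).
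\end{equation}
Let $r=\Re\tau$. From \eqref{cone} and \eqref{quant} we get $k<\cN(\tau_r)<k+1$. By the intermediate value theorem, there are $r'\in[r_0,r)$ and $r''>r$ with $\cN(\tau_{r'})=k$ and $\cN(\tau_{r''})=k+1$. By Lemma \ref{count}, $D$ has exactly $k$ zeros in $|\lambda|\leq e^{r'}$ and exactly one in the annulus $e^{r'}<|\lambda|<e^{r''}$. This annulus contains $\lambda_n$, and the numbering starts at $0$. Hence $n=k$ and $|\lambda_n|<|\lambda_{n+1}|$. By the definition of $\cN$, formula \eqref{quant} is now \eqref{expansion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DT} P. Dorey and R. Tateo, On the relation between Stokes multipliers and the T-Q systems of conformal field theory, {\it Nuclear Phys. B} {\bf 563} (1999), 573--602; arXiv:hep-th/9906219.

\bibitem{Fedoryuk} M. V. Fedoryuk, {\it Asymptotic Analysis: Linear Ordinary Differential Equations}, Springer, Berlin, 1993.

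\bibitem{HR} B. Helffer and D. Robert, Asymptotique des niveaux d'\'energie pour des hamiltoniens \`a un degr\'e de libert\'e, {\it Duke Math. J.} {\bf 49} (1982), 853--868.

\bibitem{Olver} F. W. J. Olver, {\it Asymptotics and Special Functions}, Academic Press, New York, 1974.

\bibitem{Ramond} T. Ramond, Odd PT-symmetric oscillators: counting and reality of the spectrum through cross-ratios, preprint (2026), arXiv:2612.06010.

\bibitem{Shin2} K. C. Shin, Schr\"odinger type eigenvalue problems with polynomial potentials: Asymptotics of eigenvalues, preprint (2004), arXiv:math/0411143.

\bibitem{Shin1} K. C. Shin, Anharmonic oscillators with infinitely many real eigenvalues and $\mathcal{PT}$-symmetry, {\it SIGMA} {\bf 6} (2010), 015, 9 pages.

\bibitem{Shin} K. C. Shin, Anharmonic oscillators in the complex plane, $\mathcal{PT}$-symmetry, and real eigenvalues, arXiv:1008.0905 (2010).

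\bibitem{Sibuya} Y. Sibuya, {\it Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, Amsterdam, 1975.

\bibitem{Suzuki} J. Suzuki, Anharmonic oscillators, spectral determinant and short exact sequence of $U_q(\widehat{\mathfrak{sl}}_2)$, {\it J. Phys. A} {\bf 32} (1999), L183--L188.

\end{thebibliography}

\end{document}
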